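# A necessary and sufficient condition for hypoellipticity in the infinitely degenerate regime via local boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the hypoelliptic operators $L=\operatorname{div}A\nabla$ among those whose smooth nonnegative matrix $A$ is comparable to a diagonal matrix. The dimension is arbitrary, and the entries may depend on all variables and vanish to any order on any set. Provided $A$ is nowhere the zero matrix, $L$ is hypoelliptic if and only if its weak solutions are locally bounded, and if and only if each sublevel set $\{a_{kk}<\varepsilon\}$ has Agmon length much larger than $\ln\frac1\varepsilon$. In particular, hypoellipticity depends only on the comparability class of $A$, and it follows from local boundedness for any one *measurable* matrix in that class.

We first relate length, integrability and smoothness by energy methods, and then use the diagonal structure to reduce the condition to the $n$ sublevel sets. For two large families this gives criteria in terms of harmonic measure and Dirichlet eigenvalues. We also show that the diagonal hypothesis cannot be dropped, by constructing a sum of squares in $\mathbb R^4$ that has only locally bounded weak solutions and is not hypoelliptic.

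## Preface

Two questions about infinitely degenerate equations have been studied by different methods. One asks when an operator with smooth coefficients is hypoelliptic. The other, taken up by Korobenko, Rios, Sawyer and Shen [KRSS], asks when weak solutions of an equation with measurable coefficients are locally bounded. They found that for the model degeneracy $e^{-|x_1|^{-\sigma}}$ the two questions have the same answer in dimensions $n\ge3$. This paper explains the coincidence, and uses it to characterize hypoellipticity for all smooth matrices comparable to a diagonal one.

# Part 1. Overview

Hörmander [Ho] proved that the bracket condition implies hypoellipticity, and Fefferman and Phong [FP2] characterized subellipticity geometrically. No corresponding characterization is available when the coefficients vanish to infinite order. Christ [Ch2] has discussed what form one might take; see also the introduction of [KoSa].

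Many sufficient conditions are known. They include the criteria of Fedii [Fe], Kusuoka and Stroock [KS], Bell and Mohammed [BM], Kohn [Koh] and Christ [Ch1], and Morimoto's superlogarithmic estimate [Mo]. Matching necessary conditions have been obtained for operators with separated variables or with coefficients depending on one variable [KS, Mo, Hos, Koi, MM, AK].

Two papers are closest to our setting, since both treat matrices comparable to a diagonal one. Rios, Sawyer and Wheeden [RSW] prove smoothness of continuous weak solutions, even for quasilinear equations, when the matrix is subordinate and the diagonal entries are positive on certain faces of small boxes. Korobenko and Sawyer [KoSa] prove hypoellipticity for Grushin type matrices under a condition of Koike type, together with differential inequalities that permit a decomposition into squares.

Our results are of two kinds. The *abstract theory* attaches a length to every set, and shows that long thin sets, higher integrability and smoothness go together. The *geometric theory* shows that only the sublevel sets of the diagonal entries need to be tested, and evaluates the test in examples. We assume no monotonicity, subordination or separation of variables, and nothing about the zero sets. We do not treat lower order terms, and the characterization for matrices that are not comparable to a diagonal one remains open.

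## Chapter 1. Introduction

An operator $L$ is *hypoelliptic* in $\Omega$ if a distribution $u$ is smooth on every open subset of $\Omega$ on which $Lu$ is smooth. Let $f$ be smooth, even and increasing in $|x_1|$, with $f(0)=0$. Fedii [Fe] showed that $\partial_1^2+f(x_1)^2\partial_2^2$ is always hypoelliptic. Kusuoka and Stroock [KS] showed that $\partial_1^2+\partial_2^2+f(x_1)^2\partial_3^2$ is hypoelliptic exactly when
$$\lim_{s\to0}s\ln f(s)=0.\tag{1.1}$$
For $f=e^{-|x_1|^{-\sigma}}$ this means $\sigma<1$. In that range [KRSS] proves local boundedness for every comparable measurable matrix, and for $\sigma\ge1$ it constructs an unbounded weak solution of the model equation.

We consider $L=\operatorname{div}A\nabla$ in an open set $\Omega\subset\mathbb R^n$, $n\ge2$, where $A=(a_{kl})$ is smooth, real, symmetric and nonnegative. Put
$$a_k=a_{kk},\qquad D=\operatorname{diag}(a_1,\dots,a_n).$$
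We write $A\sim A'$ if on each compact set $C^{-1}A\le A'\le CA$ as quadratic forms.

**Definition 1** (structure conditions). The matrix $A$ satisfies the *structure conditions* if $A\sim D$ and $A(x)\ne0$ for all $x\in\Omega$.

The first condition holds whenever $A$ is comparable to some diagonal matrix. The second is necessary for hypoellipticity: if $A(x_0)=0$, then $\nabla A(x_0)=0$, and so $L\delta_{x_0}=0$.

Every smooth $a\ge0$ satisfies $|\nabla a|\le C\sqrt a$ locally, so the functions $\sqrt{a_k}$ are locally Lipschitz. Set $\nabla_Du=(\sqrt{a_k}\,\partial_ku)_{k=1}^n$, in the sense of distributions. Let $W(U)$ be the Hilbert space of $u\in L^2(U)$ with $\nabla_Du\in L^2(U)$, and let $W_0(U)$ be the closure of $C_c^\infty(U)$ in it. Elements of $W_0(U)$ are extended by zero.

**Definition 2.** A *rough matrix* is a measurable symmetric matrix $\mathcal A\sim A$. We write $\mathcal L=\operatorname{div}\mathcal A\nabla$ and $\mathcal E(u,v)=\int\mathcal A\nabla u\cdot\nabla v$. The integrand is a locally bounded bilinear expression in $\nabla_Du$ and $\nabla_Dv$. A function $u\in W_{\rm loc}(U)$ is a *subsolution* of $\mathcal L$ if $\mathcal E(u,\varphi)\le0$ for all compactly supported $0\le\varphi\in W(U)$. It is a *weak solution* if $u$ and $-u$ are subsolutions.

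"Every weak solution" will always mean every weak solution in every open subset of $\Omega$.

## Chapter 2. Agmon length, local boundedness, and hypoellipticity

A Euclidean ball $B$ is *small* if $5B\Subset\Omega$ and some $a_i$ is positive on $\overline{5B}$. Under the structure conditions, every point is the center of a small ball.

**Definition 3.** Let $B$ be small and let $Z$ be measurable. The *Agmon length* $\ell(Z,B)$ is the supremum of those $t\ge0$ for which there is $\psi\in W(3B)$ with $0\le\psi\le t$, $\psi=t$ on $B$, $\psi=0$ off $2B$, and
$$\int|\nabla_D\psi|^2v^2\le\int|\nabla_Dv|^2\qquad\text{for all }v\in W_0(3B)\text{ vanishing a.e. off }Z.\tag{2.1}$$

This is a variant of the distance of Agmon [Ag]. It measures a crossing of $2B\setminus B$ inside $Z$ in units of the local width of $Z$. For the Kusuoka–Stroock operator, the set $\{f^2<f(s)^2\}$ is a slab of width $2s$, and its length is at least $c/s$. So (1.1) compares this length with $\ln\frac1{f(s)}$.

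**Theorem 4** (characterization of hypoellipticity). *If $A$ satisfies the structure conditions, the following are equivalent.*

1. *$L$ is hypoelliptic in $\Omega$.*
2. *Every weak solution of $Lu=0$ is locally bounded.*
3. *For some rough matrix $\mathcal A$, every weak solution of $\mathcal Lu=0$ is locally bounded.*
4. *For every small ball $B$ and $1\le k\le n$,*
$$\lim_{\varepsilon\to0}\frac{\ell(\{a_k<\varepsilon\},B)}{\ln(1/\varepsilon)}=\infty .$$
5. *For every small ball $B$, $\ \inf_{|Z|\le\varepsilon}\ell(Z,B)/\ln(1/\varepsilon)\to\infty$ as $\varepsilon\to0$.*
6. *For every rough matrix $\mathcal A$, every weak solution of $\mathcal Lu=0$ is in $L^p_{\rm loc}$ for all $p<\infty$.*
7. *There is $p>2$ such that every weak solution of $Lu=0$ is in $L^p_{\rm loc}$.*

Condition (3) depends only on the comparability class of $A$, which gives the following.

**Corollary 5.** *Let $A$ satisfy the structure conditions, and let $A'\sim A$ be smooth. Then $\operatorname{div}A'\nabla$ is hypoelliptic if and only if $L$ is. If $L$ is not hypoelliptic, then every rough matrix has a weak solution that is not locally bounded.*

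**Remark 6.** The abstract hypothesis of [KRSS] is the Orlicz Sobolev inequality $\|w\|_{L^\Phi}\le C\|\nabla_Dw\|_{L^1}$, where $\Phi(t)=t(\ln t)^N$ for large $t$ and $N>1$. Applied to $w=v^2$, it gives $\|v\|_2\le C(\ln\frac1{|Z|})^{-N}\|\nabla_Dv\|_2$ when $v$ vanishes off $Z$. Taking $\psi$ to be a multiple of a fixed cutoff, we obtain (5). So under the structure conditions that inequality implies hypoellipticity.

In the next two theorems, points are written $(x,y)\in\mathbb R^m\times\mathbb R^{n-m}$ with $1\le m<n$.

**Theorem 7** (one degenerate coefficient). *Let $A\sim\operatorname{diag}(I_m,\,a(x,y)I_{n-m})$, where $a\ge0$ is smooth. Let $\omega_\varepsilon(x,y,r)$ be the probability that Brownian motion in $\mathbb R^m$, started at $x$, reaches distance $r$ before leaving $\{a(\cdot,y)<\varepsilon\}$. Then $L$ is hypoelliptic if and only if*
$$\sup_{(x,y)\in K}\omega_\varepsilon(x,y,r)=O(\varepsilon^N)\qquad(\varepsilon\to0)$$
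*for all compact $K\subset\Omega$, all sufficiently small $r>0$, and all $N$.*

For $m=1$, the condition says that $a$ does not vanish identically on any segment parallel to the $x$-axis. For $m\ge2$, it is a condition on classical harmonic measure.

**Theorem 8** (several degenerate coefficients). *Let $\Omega=\{|x|<1\}\times\mathbb R^{n-m}$ and $A\sim\operatorname{diag}(I_m,\lambda_1(x),\dots,\lambda_{n-m}(x))$, where the $\lambda_k$ are smooth for $|x|\le1$ and positive for $x\ne0$. Put*
$$h_{ik}(\varepsilon)=\sup\Big\{\int\lambda_iv^2\,dx:\ v\in C_c^\infty(\{\lambda_k<\varepsilon\}),\ \int|\nabla v|^2dx\le1\Big\}.$$
*Then $L$ is hypoelliptic if and only if $h_{ik}(\varepsilon)(\ln\varepsilon)^2\to0$ as $\varepsilon\to0$, for all $i,k$.*

With $m=1$, $\lambda_1=1$ and $\lambda_2=f^2$, this is (1.1).

Finally, (2) does not imply (1) for general matrices. In the next theorem a weak solution is a distribution solution that lies in $L^2_{\rm loc}$ together with its derivatives along the four vector fields.

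**Theorem 9.** *There are real $\alpha_1,\alpha_2,q\in C^\infty(\mathbb R^2)$, with $q>0$ away from the origin, such that*
$$P=(\partial_{x_1}+\alpha_1(x)\partial_y)^2+(\partial_{x_2}+\alpha_2(x)\partial_y)^2+(q(x)\partial_y)^2+\partial_t^2$$
*is not hypoelliptic in $\mathbb R^4$, although every weak solution of $Pu=0$ is locally bounded.*

## Chapter 3. Organization of the proofs

The implications (1)⇒(2)⇒(3) and (6)⇒(7) in Theorem 4 are immediate. Part 2 contains the implications proved by energy estimates: (3)⇒(4) and (5)⇒(6) in Chapter 4, and (7)⇒(1) in Chapter 5. In Part 3, Chapter 6 closes the cycle with (4)⇒(5). Both of these conditions involve only $D$, so we may work there with an exactly diagonal diffusion. Chapter 7 proves Theorems 7, 8 and 9.

# Part 2. Abstract theory

The structure conditions are in force until Section 7.2. By Friedrichs' lemma [Fr], mollifications converge locally in $W$. Hence the usual chain, product and truncation rules hold, and $\nabla_Du=0$ a.e. on $\{u=0\}$. A function $u\in W(U)$ lies in $W_0(U)$ if it has compact support, or if $0\le u\le v\in W_0(U)$. If $u$ is a weak solution, then $(u-t)_+$ and $|u|$ are subsolutions.

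Let $B$ be small, with $a_i>0$ on $\overline{5B}$, and let $B'\subset5B$ be a ball of radius $r$. Integration in $x_i$ gives the Poincaré inequality
$$\|v\|_2\le Cr\|\nabla_Dv\|_2,\qquad v\in W_0(B').\tag{3.1}$$
We also use the identity
$$\mathcal E(gw,gw)=\mathcal E(w,g^2w)+\int w^2\,\mathcal A\nabla g\cdot\nabla g.\tag{3.2}$$
For solutions and nonnegative subsolutions, it gives the Caccioppoli inequality $\|\nabla_Dw\|_{L^2(K)}\le C\|w\|_{L^2(U)}$ when $K\Subset U\Subset\Omega$.

## Chapter 4. Length and Integrability

### 4.1. Length and decay

The constants in this section depend only on $B$ and $\mathcal A$. Both lemmas adapt arguments of Agmon.

**Lemma 10.** *Let $B$ be small, and let $w\ge0$ be a subsolution of $\mathcal L$ in $3B$ that vanishes off $Z$. Then*
$$\|w\|_{L^2(B)}\le Ce^{-c\,\ell(Z,B)}\|w\|_{L^2(3B)}.$$

*Proof.* Let $t,\psi$ be as in Definition 3. Take $\chi\in C_c^\infty(3B)$ equal to $1$ on $2B$, and put $g=\chi e^{c\psi}$. By (2.1), $\chi w\nabla_D\psi\in L^2$, so $gw$ and $g^2w$ lie in $W_0(3B)$. We have $\nabla_Dg=cg\nabla_D\psi+\nabla_D\chi$. Thus (3.2), and (2.1) with $v=gw$, give
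$$\|\nabla_D(gw)\|_2^2\le Cc^2\|\nabla_D(gw)\|_2^2+C\|w\|_{L^2(3B)}^2 .$$
For small $c$, absorb the first term and apply (3.1). Since $g=e^{ct}$ on $B$, the lemma follows. ∎

**Lemma 11.** *Let $B$ be small and $0<\delta<\frac12$. Suppose that $0\le w\in W(3B)$ satisfies $w\le\delta$ on $B$, $w\ge1$ off $2B$, and*
$$\mathcal E(w,\varphi)+\int w\varphi\ge0\qquad\text{for all }0\le\varphi\in W_0(3B)\text{ vanishing off }Z.$$
*Then $\ell(Z,B)\ge c\ln\frac1{2\delta}$.*

*Proof.* Put $h=-\ln(w+\delta)$. Let $v\in W_0(3B)$ be bounded and vanish off $Z$. Taking $\varphi=v^2/(w+\delta)$, we get
$$\int v^2\mathcal A\nabla h\cdot\nabla h\le-2\int v\,\mathcal A\nabla h\cdot\nabla v+\int v^2 .$$
By Cauchy–Schwarz and (3.1), $\int v^2|\nabla_Dh|^2\le C\int|\nabla_Dv|^2$. This extends to unbounded $v$ by truncation. So $\psi=C^{-1/2}\min\{h_+,\ln\frac1{2\delta}\}$ is admissible in Definition 3. ∎

*Proof of (5)⇒(6).* Let $u$ be a weak solution near $\overline{3B}$, with $B$ small. The subsolution $(u-t)_+$ vanishes in $3B$ off a set of measure at most $Ct^{-2}$. By (5) and Lemma 10,
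$$t\,|B\cap\{u>2t\}|^{1/2}\le\|(u-t)_+\|_{L^2(B)}=O(t^{-N})\qquad(t\to\infty)$$
for every $N$. The same holds for $-u$. ∎

### 4.2. The sublevel sets

**Definition 12.** A family of sets $\{Z_\varepsilon\}_{0<\varepsilon<1}$ is *opaque* for $\mathcal L$ if, for all $K\Subset U\Subset\Omega$ and all $N$, there is $C$ such that
$$\|w\|_{L^2(K)}\le C\varepsilon^N\|w\|_{L^2(U)}\tag{4.1}$$
whenever $w\ge0$ is a subsolution in $U$ that vanishes off $Z_\varepsilon$.

It suffices to prove (4.1) for the pairs $B\Subset3B$ with $B$ small, and with one exponent $\gamma>0$ independent of $B$. Indeed, a covering then gives the exponent $\gamma$ for all pairs $K\Subset U$. Passing from $U$ to $K$ through $M$ nested sets gives the exponent $M\gamma$.

**Proposition 13.** *Let $2<p\le\infty$, and suppose that every weak solution of $\mathcal Lu=0$ is in $L^p_{\rm loc}$. Then:*

(a) *$\|w\|_{L^p(K)}\le C\|w\|_{L^2(U)}$ for all subsolutions $w\ge0$ in $U$, where $K\Subset U\Subset\Omega$;*

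(b) *for each $k$, the family $\{a_k<\varepsilon\}$ is opaque for $\mathcal L$.*

*Proof.* Let $B$ be small. For $f\in W(2B)$, let $Hf$ be the weak solution in $2B$ with $Hf-f\in W_0(2B)$. It exists by (3.1), and $H$ is bounded on $W(2B)$. By the closed graph theorem,
$$\|Hf\|_{L^p(B)}\le C\|f\|_{W(2B)}.\tag{4.2}$$
If $w\ge0$ is a subsolution in $3B$, testing with $(w-Hw)_+$ shows that $w\le Hw$. With the Caccioppoli inequality and a covering, this proves (a).

Suppose in addition that $w$ vanishes off $Z=\{a_k<\varepsilon\}$. We cut $w$ into thin slabs. Take $\theta\in C_c^\infty(-1,1)$ with $0\le\theta\le1$ and $\theta=1$ on $[-\frac12,\frac12]$. For $i\in\mathbb Z$ put
$$\theta_i=\theta(\varepsilon^{-1/4}x_k-i),\qquad S_i=\{|\varepsilon^{-1/4}x_k-i|<1\},\qquad m_i=\|w\|_{W(2B\cap S_i)} .$$
On $Z$ we have $|\nabla_D\theta_i|\le C\varepsilon^{1/4}1_{S_i}$, while $w$ and $\nabla_Dw$ vanish off $Z$. In particular $\|\theta_iw\|_{W(2B)}\le Cm_i$. For $\varphi=(\theta_iw-H(\theta_iw))_+$ we obtain
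$$\mathcal E(\varphi,\varphi)=\mathcal E(w,\theta_i\varphi)+\int\mathcal A\nabla\theta_i\cdot(w\nabla\varphi-\varphi\nabla w)\le C\varepsilon^{1/4}m_i\|\nabla_D\varphi\|_2 .$$
Hence $\|\varphi\|_2\le C\varepsilon^{1/4}m_i$. Since $|B\cap S_i|\le C\varepsilon^{1/4}$, Hölder's inequality and (4.2) give
$$\|\theta_iw\|_{L^2(B)}\le\|\varphi\|_2+\|H(\theta_iw)\|_{L^2(B\cap S_i)}\le C\varepsilon^\gamma m_i,\qquad\gamma=\tfrac18-\tfrac1{4p}.$$
Square, sum in $i$, and use the Caccioppoli inequality. This yields (4.1) for $B\Subset3B$ with exponent $\gamma$. ∎

*Proof of (3)⇒(4).* Let $B$ be small and $Z=\{a_k<\varepsilon\}$. Let $w$ minimize $\mathcal E(w,w)$ subject to $1-w\in W_0(2B)$ and $w=0$ on $\frac32B\setminus Z$. By truncation, $0\le w\le1$.

If $0\le\varphi\in W_0(2B)$ and $t>0$, then $(w-t\varphi)_+$ is a competitor, with energy at most that of $w-t\varphi$. Letting $t\to0$ shows that $w$ is a subsolution in $2B$. If $0\le\varphi\in W_0(3B)$ vanishes off $Z$, then $\min\{w+t\varphi,1\}$ is a competitor, and in the same way $\mathcal E(w,\varphi)\ge0$.

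Proposition 13 with $p=\infty$, applied in $\frac32B$, gives
$$\|w\|_{L^\infty(B)}\le C\|w\|_{L^2(\frac54B)}\le C_N\varepsilon^N$$
for every $N$. Now (4) follows from Lemma 11. ∎

## Chapter 5. Hypoellipticity

In this chapter $\mathcal A=A$ and $Z_k=\{a_k<\varepsilon\}$, with $0<\varepsilon\le1$. Outside $Z_j$ the energy controls $\partial_ju$. Inside $Z_j$ we will combine opacity with the differentiated equation.

### 5.1. Derivatives of the coefficients

Define
$$\mu_{kl}=\frac{|\nabla a_{kl}|}{\sqrt{a_k}+\sqrt{a_l}}+|\nabla^2a_{kl}|,\qquad\text{with }\tfrac00=0 .$$

**Lemma 14.** *On each compact $K\subset\Omega$ the function $\mu_{kl}$ is bounded, and*
$$\|\mu_{kl}\|_{L^2(K\cap(Z_k\cup Z_l))}\le C\varepsilon^{c_0},\qquad c_0=\tfrac1{100}.$$

*Proof.* Boundedness follows from $|\nabla a|\le C\sqrt a$, applied to the nonnegative functions $a_k+a_l\pm2a_{kl}$.

We claim that for smooth $g$ and small $t$, outside a subset of $K$ of measure $Ct^{1/15}$,
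$$|g|\le t\quad\Longrightarrow\quad|\nabla g|\le2|g|^{3/5}.\tag{5.1}$$
By summing over the values $2^{-j}t$, $j\ge0$, it suffices to show that each set $K\cap\{|g|\le t,\ |\partial_ig|\ge t^{3/5}/n\}$ has measure $O(t^{1/15})$.

Cut the lines in direction $e_i$ into segments of length $t^{1/3}$. On a segment meeting $K$, the quadratic Taylor polynomial $Q$ of $g$ satisfies $|g-Q|\le Ct$ and $|\partial_ig-Q'|\le Ct^{2/3}$. So on our set $|Q|\le Ct$ and $|Q'|\ge ct^{3/5}$. Since $Q$ has at most two intervals of monotonicity, the set meets the segment in length $O(t^{2/5})$. This is a fraction $O(t^{1/15})$ of the segment, and the claim follows.

On $K\cap(Z_k\cup Z_l)$ we have $|a_{kl}|\le\sqrt{a_ka_l}\le t:=C\sqrt\varepsilon$. Apply (5.1) to $a_{kl}$, and then to each $\partial_ia_{kl}$ with $2t^{3/5}$ in place of $t$. Outside a set of measure $Ct^{1/25}$ we get $\mu_{kl}\le Ct^{1/10}+Ct^{9/25}$. So the $L^2$ norm is $O(t^{1/50})$. ∎

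For $|\alpha|=m$, the terms of order $m+1$ in $[\partial^\alpha,L]u$ are multiples of $(\partial_ia_{kl})\partial_k\partial_l\partial^{\alpha-e_i}u$. The boundedness of $\mu_{kl}$ therefore gives, locally, an inequality of Oleinik's type (compare [OR]):
$$|[\partial^\alpha,L]u|\le C_m\sum_{|\beta|=m}|\nabla_D\partial^\beta u|+C_m\sum_{|\beta|\le m}|\partial^\beta u|.\tag{5.2}$$

### 5.2. A gradient inequality

**Proposition 15.** *Suppose that each family $\{a_k<\varepsilon\}$ is opaque for $L$. If $K\Subset U\Subset\Omega$ and $u\in C^3(U)$ solves $Lu=0$, then*
$$\|\nabla u\|_{L^1(K)}\le C\varepsilon^{-3/2}\|u\|_{L^2(U)}+C\varepsilon^{c_0}\|u\|_{H^1(U)},\qquad0<\varepsilon\le1 .$$

*Proof.* By covering, we may take $K=B$ small and $U=5B$. Put $M_0=\|u\|_{L^2(U)}$ and $M_1=\|u\|_{H^1(U)}$. By (3.2), and by (5.2) with $m=1$,
$$\|\nabla_Du\|_{L^2(3B)}\le CM_0,\qquad\sum_l\|\nabla_D\partial_lu\|_{L^2(3B)}\le CM_1 .\tag{5.3}$$
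In particular,
$$\|\partial_lu\|_{L^2(3B\cap\{a_l\ge\varepsilon/2\})}\le C\varepsilon^{-1/2}M_0 .\tag{5.4}$$
Let $\zeta_k=\theta(a_k/\varepsilon)$, with $\theta$ as in Proposition 13. Then $|\nabla\zeta_k|\le C\varepsilon^{-1/2}$ and $|\nabla^2\zeta_k|\le C\varepsilon^{-1}$. Fix $j$ and put $v=\partial_ju$. By (5.4), it remains to estimate $\int_B\zeta_j|v|$.

*The dual problem.* Let $\mathcal H$ be the subspace of $W_0(4B)$ consisting of the functions that vanish off $Z_j$. Let $\phi\in\mathcal H$ solve
$$\mathcal E(\phi,\varphi)=\int_B\varphi\operatorname{sgn}v,\qquad\varphi\in\mathcal H .$$
By (3.1), $\|\nabla_D\phi\|_2\le C$. If $a_i>0$ on $\overline{5B}$, a function of the form $h=C_1-C_2e^{C_3x_i}$ satisfies $h\ge0$ and $Lh\le-1$ on $4B$. Testing with $(\pm\phi-h)_+\in\mathcal H$ gives $|\phi|\le h\le C$.

Next, test with $\varphi\min\{1,\phi_\pm/\delta\}$, where $0\le\varphi\in C_c^\infty(4B\setminus\overline B)$, and let $\delta\to0$. This shows that $\phi_\pm$ are subsolutions in $4B\setminus\overline B$. By opacity,
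$$\|\phi\|_{L^2(3B\setminus2B)}\le C\varepsilon .\tag{5.5}$$
Take $\chi\in C_c^\infty(3B)$ equal to $1$ on $2B$, and put $\Phi=\chi\zeta_j\phi$. Since $\chi\zeta_jv\in\mathcal H$,
$$\int_B\zeta_j|v|=-\int\phi\,L(\chi\zeta_jv)=-\int\phi\,[L,\chi](\zeta_jv)-\int\chi\phi\,[L,\zeta_j]v-\int\Phi\,Lv .$$

*The commutators.* By (5.3) and (5.5), the first integral on the right is at most $C\varepsilon^{1/2}M_1$ in absolute value. For the second, integration by parts gives
$$\int\chi\phi\,[L,\zeta_j]v=-\int v\,\big(2A\nabla\zeta_j\cdot\nabla(\chi\phi)+\chi\phi\,L\zeta_j\big).$$
By (5.4), this is at most $C\varepsilon^{-3/2}M_0$ in absolute value.

*The main term.* We have $|\Phi|\le C$, $\|\nabla_D\Phi\|_2\le C\varepsilon^{-1/2}$, and
$$-Lv=\sum_{k,l}(\partial_ja_{kl})\,\partial_k\partial_lu+\sum_{k,l}(\partial_j\partial_ka_{kl})\,\partial_lu .$$
A term of the second sum contributes at most $C\varepsilon^{-1/2}M_0$ off $Z_l$, by (5.4). It contributes at most $C\varepsilon^{c_0}M_1$ on $Z_l$, by Lemma 14.

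In a term of the first sum, insert $1=\rho+(1-\rho)$ with $\rho=(1-\zeta_k)(1-\zeta_l)$. The function $1-\rho$ vanishes off $Z_k\cup Z_l$, and
$$|(\partial_ja_{kl})\partial_k\partial_lu|\le\mu_{kl}\big(|\nabla_D\partial_lu|+|\nabla_D\partial_ku|\big).$$
So the part with $1-\rho$ contributes at most $C\varepsilon^{c_0}M_1$, by Lemma 14 and (5.3). On the support of $\rho$ we have $a_k,a_l\ge\varepsilon/2$, and hence $\|\partial_k(\Phi\rho\,\partial_ja_{kl})\|_2\le C\varepsilon^{-1}$. Integrating by parts in $x_k$ and using (5.4), we bound the part with $\rho$ by $C\varepsilon^{-3/2}M_0$. ∎

### 5.3. Iteration

Fix $x_0\in\Omega$. Multiply $A$ by a cutoff equal to $1$ near $x_0$, so that $L$ acts on $\mathbb R^n$.

**Lemma 16.** *For each integer $S\ge2$ there are a smooth $V\ge0$, vanishing near $x_0$, and an operator $G$, bounded on $H^m(\mathbb R^n)$ for $|m|\le S$, such that $G(V-L)=(V-L)G=I$ on $H^{2-S}$.*

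*Proof.* By (3.1), applied after a cutoff,
$$\|v\|_2^2\le Cr^2\mathcal E(v,v)+C\int_{|x-x_0|>r}v^2$$
for small $r$. So for any $\kappa>0$ there is a smooth $V\ge0$, zero near $x_0$ and constant outside a ball, with
$$\kappa\|v\|_2^2\le\tfrac12\mathcal E(v,v)+\int Vv^2 .$$
For $\nu>0$ let $G_\nu=(V-L-\nu\Delta)^{-1}$, and let $u=G_\nu f$ with $f\in C_c^\infty$. Then $u$ lies in every $H^m$. Write $|u|_m^2=\sum_{|\alpha|=m}\|\partial^\alpha u\|_2^2$. Apply $\partial^\alpha$ to the equation, pair with $\partial^\alpha u$, and sum over $|\alpha|=m$. Half of the energy absorbs the gradient terms from (5.2), and we get
$$(\kappa-C_m')\,|u|_m\le|f|_m+C_V\sum_{i<m}|u|_i ,$$
where $C_m'$ does not depend on $V$ or $\nu$. Choose $\kappa>\max_{m\le S}C_m'$. Then $G_\nu$ is bounded on $H^m$ for $0\le m\le S$, uniformly in $\nu$. By symmetry, the same is true on $H^{-m}$. Let $G$ be a weak limit of $G_\nu$ along a sequence $\nu\to0$. ∎

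*Proof of (7)⇒(1).* By Proposition 13(b), Proposition 15 is available. Put $\delta=c_0/12$. Let $u$ be a real distribution with $Lu$ smooth near $x_0$, say $u\in H^{-s_0}$ near $x_0$ with $s_0\ge0$. Given $s\ge0$, choose $S$ with $\delta S>s_0+2s+n+3$, and take $V,G$ from Lemma 16.

Let $\chi_0$ equal $1$ near $x_0$ and have sufficiently small support. Then
$$\chi_0u=-G(\chi_0Lu)+Gf,\qquad f=-[L,\chi_0]u\in H^{-s_0-1}.$$
The first term is in $H^S$. Choose a ball $U\ni x_0$ on which $\chi_0=1$, and $\chi_1\in C_c^\infty$ that vanishes on $U$ and equals $1$ near $\operatorname{supp}f$. Let $f=\sum_\lambda f_\lambda$ be a real Littlewood–Paley decomposition, $\lambda=1,2,4,\dots$, and put $u_\lambda=\lambda^{-s_0-1}G(\chi_1f_\lambda)$. Then $u_\lambda\in C^3$, and
$$Lu_\lambda=0\text{ in }U,\qquad\|u_\lambda\|_{H^m}\le C\lambda^m\quad(|m|\le S).$$

Call $\gamma\ge0$ *attained* if $\|\chi u_\lambda\|_2=O(\lambda^{-\gamma})$ for every $\chi\in C_c^\infty(U)$. The value $0$ is attained. Suppose that $\gamma\le\delta S$ is attained. Interpolation with the $H^{\pm S}$ bounds gives
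$$\|\chi u_\lambda\|_{H^{\pm1}}=O(\lambda^{\pm1+\delta-\gamma}).$$
Proposition 15 with $\varepsilon=\lambda^{-1/4}$ then gives $\|\nabla(\chi u_\lambda)\|_1=O(\lambda^{1-2\delta-\gamma})$. Mollifying at the scale $h=\lambda^{-1+3\delta/2}$, we find
$$\|\chi u_\lambda\|_1\le Ch\|\nabla(\chi u_\lambda)\|_1+Ch^{-1}\|\chi u_\lambda\|_{H^{-1}}=O(\lambda^{-\gamma-\delta/2}).$$
On the other hand, $\|\chi u_\lambda\|_p=O(\lambda^{-\gamma})$ by Proposition 13(a). By Hölder's inequality, $\gamma+\gamma_0$ is attained, where $\gamma_0>0$ depends only on $p$.

After finitely many steps, $\delta S$ is attained. Interpolation gives $\|\chi u_\lambda\|_{H^s}=O(\lambda^{2s-\delta S})$, so $\chi Gf=\sum\lambda^{s_0+1}\chi u_\lambda$ converges in $H^s$. Thus $u\in H^s$ near $x_0$. Since $s$ and $x_0$ are arbitrary, $u$ is smooth wherever $Lu$ is. ∎

# Part 3. Geometric theory

It remains to pass from the sublevel sets to all sets of small measure. Condition (4) says that a diffusion which travels a definite distance almost always meets some noise in each coordinate direction. The difficulty is that the flow could rotate the directions already gained, so that together they fail to span. We show that with high probability this does not happen for diagonal noise.

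## Chapter 6. Diagonal Diffusions

### 6.1. The diffusion

Fix an open set $\Omega'\Subset\Omega$. Multiply the $a_k$ by a cutoff equal to $1$ on $\Omega'$, so that they belong to $C_c^\infty(\mathbb R^n)$. In this chapter $\mathcal A=D$ and $\mathcal L=\sum\partial_ka_k\partial_k$.

By a theorem of Fefferman and Phong [FP1], proved in detail in [Gu] and [LM], every nonnegative $C^{3,1}$ function on $\mathbb R^n$ is a finite sum of squares of $C^{1,1}$ functions. Write $2a_k=\sum_{i\ge1}g_{ki}^2$ in this way, and put $g_{k0}=\partial_ka_k$. These functions have compact support, and
$$|g_{ki}|\le C\sqrt{a_k}\qquad(i\ge0).\tag{6.1}$$
With independent Brownian motions $\beta^{ki}$, the equations
$$dX_t^k=\sum_{i\ge1}g_{ki}(X_t)\,d\beta_t^{ki}+g_{k0}(X_t)\,dt$$
define a strong Markov process with generator $\mathcal L$. Let $\tau_r$ be the first time that $|X_t-X_0|=r$.

**Lemma 17.** *Let $U\Subset\Omega'$ be a ball, $Z$ a Borel set, and $F=U\setminus Z$. Let $U_1$ be a ball containing $\Omega'$ and the supports of the coefficients. Put*
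$$\zeta=\inf\Big\{t:\int_0^t1_F(X_s)\,ds>0\Big\},\qquad w(x)=\mathbb E_x\int_0^\zeta e^{-t}1_{U_1\setminus U}(X_t)\,dt .$$
*Then $w\in W(\mathbb R^n)$, $0\le w\le1$, $w=0$ a.e. on $F$, and $w$ is a subsolution in $U$. Moreover, $\mathcal E(w,\varphi)+\int w\varphi\ge0$ for all $0\le\varphi\in W(\mathbb R^n)$ that vanish on $F$. On each compact subset of $U_1\setminus\overline U$, we have $w\ge c>0$ with $c$ independent of $Z$.*

*Proof.* The resolvent $\mathcal Rf=\mathbb E_x\int_0^\infty e^{-t}f(X_t)\,dt$ agrees a.e. with the variational solution of $(1-\mathcal L)u=f$. For $f\in C_c^\infty$, this follows by adding $\nu\Delta$ to $\mathcal L$, applying Itô's formula, and letting $\nu\to0$. A monotone class argument extends it to bounded Borel $f$ vanishing off $U_1$.

Let $g=1_{U_1\setminus U}$ and
$$w_m=\mathbb E_x\int_0^\infty\exp\Big(-t-m\int_0^t1_F(X_s)\,ds\Big)g(X_t)\,dt .$$
The Markov property gives $w_m=\mathcal R(g-m1_Fw_m)$. Hence $(1-\mathcal L+m1_F)w_m=g$ weakly, and $\|w_m\|_W^2+m\int_Fw_m^2\le C$. Since $w_m$ decreases to $w$, all assertions but the last follow on letting $m\to\infty$. The last holds because, with probability at least $\frac12$, the path stays near its starting point for a fixed time. ∎

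### 6.2. Crossing the sublevel sets

The *crossing condition* states that for all $k$, compact $K\subset\Omega'$, $r>0$ and $N$,
$$\sup_{x\in K}\mathbb E_x\big[e^{-\tau_r};\ a_k(X_t)<\varepsilon\text{ for all }t<\tau_r\big]=O(\varepsilon^N).\tag{6.2}$$

**Proposition 18.** *Condition (4) implies the crossing condition.*

*Proof.* We may assume that $r$ is small. By compactness, we may also assume that $x\in\frac12B$, where $B$ is a fixed small ball of radius $r/10$ with $5B\subset\Omega'$. Put $T=N\ln\frac1\varepsilon$. The expectation in (6.2) is at most $p+\varepsilon^N$, where $p$ is the probability that the event in (6.2) occurs and $\tau_r\le T$.

Let $X^x$ and $X^y$ be driven by the same noise. Then $\mathbb E\sup_{t\le T}|X^x_t-X^y_t|^2\le Ce^{CT}|x-y|^2$. So there is $M=M(N)$ such that, for $|y-x|\le\varepsilon^M$, the two paths stay within $\varepsilon$ of each other up to time $T$, except with probability $\varepsilon^N$.

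With probability at least $p-\varepsilon^N$, the path $X^y$ therefore reaches $\partial(4B)$ by time $T$ without leaving $Z=\{a_k<C\varepsilon\}$. Take $w$ from Lemma 17 with $U=3B$. The strong Markov property gives
$$w(y)\ge c\,\varepsilon^N(p-\varepsilon^N)\qquad\text{for }|y-x|\le\varepsilon^M .$$
By (4) and Lemma 10, $\|w\|_{L^2(B)}=O(\varepsilon^{N'})$ for every $N'$. Hence $p=O(\varepsilon^N)$. ∎

### 6.3. Nonconcentration

We use the Malliavin calculus; see [Nu, Sections 1.3, 2.2 and 2.3]. Write $\mathbf D$ for the Malliavin derivative and $\|\cdot\|_{m,p}$ for the Sobolev norms on Wiener space. The adjoint of $\mathbf D$ satisfies $\|\mathbf D^*\xi\|_{L^2}\le C\|\xi\|_{1,2}$. If $J_t$ is the Jacobian of the flow, the Malliavin matrix of $X_t$ is
$$\Gamma_t=J_tQ_tJ_t^{\mathsf T},\qquad Q_t=2\int_0^tJ_s^{-1}D(X_s)J_s^{-\mathsf T}\,ds .$$
For $p<\infty$ and $X_0\in\Omega'$,
$$\|X_t\|_{2,p}+\Big\|\sup_{s\le t}|J_s^{\pm1}|\Big\|_{L^p}\le C_pe^{C_pt}.\tag{6.3}$$
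These bounds follow from Itô's formula and Gronwall's inequality, applied to the linear equations for $J^{\pm1}$, $\mathbf DX$ and $\mathbf D^2X$. They involve only the $C^2$ norms of the coefficients, so they hold for $C^{1,1}$ coefficients by mollification.

**Proposition 19.** *Assume the crossing condition. There is $\gamma>0$, depending only on the coefficients, with the following property. For each compact $K\subset\Omega'$ and $0<r<\operatorname{dist}(K,\partial\Omega')$,*
$$\sup_{x\in K}\mathbb E_x\int_{\tau_r}^\infty e^{-t}1_Z(X_t)\,dt\le C_{K,r}|Z|^\gamma\qquad\text{for all Borel sets }Z.$$

*Proof.* Let $R=e^T$ be large. In expressions $R^C$, the exponent depends only on the coefficients and on $n$.

*Step 1: no rotation into a direction without noise.* Let $F=g_{ki}(X_t)$. Then $\|F\|_{2,2}\le R^C$ for $t\le T$, and $\|\mathbf DF\|=|Q_t^{1/2}J_t^{\mathsf T}\nabla g_{ki}(X_t)|$. Given $\eta>0$, choose a smooth $\phi$ with $0\le\phi'\le1$, $\phi'=1$ on $[-C\eta,C\eta]$, and $|\phi|\le2C\eta$, where $C$ is the constant in (6.1). Since $\mathbb E[\phi'(F)\|\mathbf DF\|^2]=\mathbb E[\phi(F)\mathbf D^*\mathbf DF]$, we get
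$$\mathbb E\Big[1_{\{a_k(X_t)\le\eta^2\}}\,\big|Q_t^{1/2}J_t^{\mathsf T}\nabla g_{ki}(X_t)\big|^2\Big]\le\eta R^C .\tag{6.4}$$
The $k$th row $\rho_t^k=J_t^{\mathsf T}e_k$ of the Jacobian satisfies
$$d\rho^k_t=\sum_{i\ge1}J_t^{\mathsf T}\nabla g_{ki}(X_t)\,d\beta_t^{ki}+J_t^{\mathsf T}\nabla g_{k0}(X_t)\,dt .$$
Only the coefficients $g_{ki}$ with first index $k$ appear. This is where the diagonal structure is used.

Let $s\le s'\le T$ be stopping times, and let $E$ be an $\mathcal F_s$-measurable event on which $a_k(X_t)\le\eta^2$ for $s<t<s'$. Since $Q_t$ increases with $t$, Itô's isometry and (6.4) give
$$\mathbb E\Big[1_E\,\big|Q_s^{1/2}(\rho^k_{s'}-\rho^k_s)\big|^2\Big]\le\eta R^C .\tag{6.5}$$

*Step 2: collecting the directions.* Put $\eta=R^{-N}$, where $N\ge1$ will be fixed below, and put $\eta_i=\eta^{8^{i-1}}$. Starting from $t_0=0$, define for $i=1,\dots,n$
$$s_i=T\wedge\inf\big\{t\ge t_{i-1}:a_k(X_t)\ge\eta_i^2\text{ for some }k\notin\{k_1,\dots,k_{i-1}\}\big\},\qquad t_i=T\wedge(s_i+\eta_i^4).$$
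Here $k_i$ is the least index that maximizes $a_k(X_{s_i})$ among $k\notin\{k_1,\dots,k_{i-1}\}$. Let $\mathcal G$ be the event that, for all $i$:

(i) $|J_t^{\pm1}|\le R^C$ for $t\le T$;

(ii) $|X_t-X_{s_i}|+|J_t-J_{s_i}|\le\eta_i^2R^C$ for $s_i\le t\le t_i$;

(iii) $|Q_{t_{i-1}}^{1/2}(\rho^k_{s_i}-\rho^k_{t_{i-1}})|\le\eta_i^{1/2}R^C$ for $k\notin\{k_1,\dots,k_{i-1}\}$;

(iv) if $|X_{t_{i-1}}-x|\le r$, then $|X_t-X_{t_{i-1}}|<\frac r{2n}$ for $t_{i-1}\le t\le s_i$.

By (6.3), Doob's inequality, (6.5) and Chebyshev's inequality, (i)–(iii) fail with probability $O(R^{-1})$ for a suitable exponent $C$ independent of $N$. By the strong Markov property at $t_{i-1}$ and (6.2), condition (iv) fails with probability at most $C_{K,r}R\eta^2$. So $\mathbb P(\mathcal G^c)\le C_{K,r}R^{-1}$.

*Step 3: the directions span.* We work on $\mathcal G\cap\{\tau_r\le T\}$, with $N$ large in terms of the exponents $C$, and $R$ large in terms of $r$. By (ii) and (iv), $|X_t-x|<r$ for $t\le t_n$. So $t_n<\tau_r\le T$, and none of the times has been truncated at $T$. Since $\sqrt{a_k}$ is Lipschitz, (ii) gives $a_{k_i}(X_t)\ge\eta_i^2/4$ on $[s_i,t_i]$. Put
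$$v_i=\eta_i^{-4}\int_{s_i}^{t_i}J_t^{-1}e_{k_i}\,dt .$$
By Cauchy–Schwarz,
$$|\xi\cdot v_i|\le2\eta_i^{-3}|Q_t^{1/2}\xi|\qquad(\xi\in\mathbb R^n,\ t\ge t_i).\tag{6.6}$$
By (i) and (ii), $|v_i|\le R^C$ and $J_{t_i}v_i=e_{k_i}+O(\eta R^C)$.

Consider the matrix $M_{il}=v_i\cdot\rho^{k_l}_{t_l}=e_{k_l}\cdot J_{t_l}v_i$. Its entries are bounded by $R^C$, and $M_{ii}=1+O(\eta R^C)$. For $l>i$ and $k=k_l$, write
$$M_{il}=e_k\cdot J_{t_i}v_i+\sum_{h=i+1}^lv_i\cdot(\rho^k_{t_h}-\rho^k_{s_h})+\sum_{h=i+1}^lv_i\cdot(\rho^k_{s_h}-\rho^k_{t_{h-1}}).$$
The first term is $O(\eta R^C)$ because $k\ne k_i$, and so is the first sum by (ii). By (6.6), (iii) and $\eta_h\le\eta_i^8$, each term of the second sum is at most $2\eta_i^{-3}\eta_h^{1/2}R^C\le2\eta R^C$.

Thus, up to an error $O(\eta R^C)$, the matrix $M$ is triangular with unit diagonal. Fix $N$, independently of $r$ and $K$, so large that $\det M\ge\frac12$. Then $|\det(v_1,\dots,v_n)|\ge R^{-C}$. With (6.6) and (i), we conclude that
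$$\det\Gamma_t\ge R^{-N_1}\qquad\text{on }\mathcal G,\text{ for }\tau_r\le t\le T,\tag{6.7}$$
where $N_1$ depends only on the coefficients.

*Step 4: integration by parts.* Following Malliavin, for $\varphi\in C_c^\infty$ and $t\le T$ we write
$$\mathbb E\big[\partial_i\varphi(X_t)\det\Gamma_t\big]=\mathbb E\Big[\varphi(X_t)\,\mathbf D^*\sum_j(\operatorname{adj}\Gamma_t)_{ij}\mathbf DX_t^j\Big].$$
By (6.3), the right side is at most $R^C\|\varphi\|_\infty$ in absolute value. So the measure $Z\mapsto\mathbb E[1_Z(X_t)\det\Gamma_t]$ has a density of bounded variation. By Sobolev's inequality, this density has $L^{n/(n-1)}$ norm at most $R^C$. Together with (6.7), this gives
$$\mathbb E_x\int_{\tau_r}^\infty e^{-t}1_Z(X_t)\,dt\le R^{-1}+\mathbb P(\mathcal G^c)+R^{N_1+C}|Z|^{1/n}.$$
Take $R=|Z|^{-\gamma}$ with $\gamma^{-1}=n(N_1+C+1)$. If $|Z|=0$, let $R\to\infty$. If $|Z|$ is not small, the assertion is trivial. ∎

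### 6.4. The length of thin sets

**Proposition 20.** *If the crossing condition holds for every $\Omega'\Subset\Omega$, then (5) holds.*

*Proof.* Let $B$ be small, and choose $\Omega'\supset\overline{5B}$. Let $|Z|\le\varepsilon$; we may assume that $Z$ is Borel. Take $w$ and $\zeta$ from Lemma 17 with $U=\frac32B$.

Suppose that $B(x,2r)\subset U$. On the event $\{\tau_{2r}\le\zeta\}$, the path from $x$ lies in $Z$ for a.e. $t<\tau_{2r}$. Also, $\mathbb P_x(\tau_{2r}<\tau_r+s)\le C_rs$ for $0<s<1$. Proposition 19 therefore gives
$$\mathbb E_x[e^{-\tau_{2r}};\ \tau_{2r}\le\zeta]\le C_r(s+s^{-1}\varepsilon^\gamma).$$
Take $s=\varepsilon^{\gamma/2}$. By the strong Markov property,
$$w(x)\le C_r\,\varepsilon^{\gamma/2}\sup_{\partial B(x,2r)}w .$$
Let $r$ be the radius of $B$ divided by $4M$, and iterate $M$ times. Since $\gamma$ does not depend on $r$, we get $\sup_Bw\le C_M\varepsilon^{M\gamma/2}$ for every $M$. On $3B\setminus2B$ we have $w\ge c$. Lemma 11, applied to $w/c$, now gives (5). ∎

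Propositions 18 and 20 prove (4)⇒(5), and complete the proof of Theorem 4. They also show that $L$ is hypoelliptic if and only if the crossing condition holds for every $\Omega'$.

## Chapter 7. Geometric Theorems

### 7.1. Proofs of the explicit criteria

*Proof of Theorem 7.* By Corollary 5, we may take $A=\operatorname{diag}(\frac12I_m,aI_{n-m})$. Inside $\Omega'$ the diffusion is $X_t=(x+\beta_t,Y_t)$, with $\beta$ a Brownian motion.

Let $p(\varepsilon,r)$ be the expectation in (6.2), with $a_k=a$. Let $p'(\varepsilon,r)$ be the same expectation for the frozen process $X'_t=(x+\beta_t,y)$. If $\tau_r'$ is the exit time of $\beta$ from the ball of radius $r$, then
$$p'\le\omega_\varepsilon\le\big(p'\,\mathbb Ee^{\tau_r'}\big)^{1/2},$$
and $\mathbb Ee^{\tau_r'}<\infty$ for small $r$. So it suffices to compare $p$ and $p'$.

As long as $\min\{a(X_t),a(X_t')\}<\varepsilon$, the square roots of both values are at most $\sqrt\varepsilon+C|Y_t-y|$. Stop the process when this minimum reaches $\varepsilon$ or $X$ leaves $\Omega'$. By (6.1) and Gronwall's inequality, the stopped process satisfies
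$$\mathbb E\sup_{t\le T}|Y_t-y|^2\le C\varepsilon e^{CT}.$$
Take $T=\gamma\ln\frac1\varepsilon$, with $\gamma>0$ small and independent of $r$. Except with probability $C\varepsilon^\gamma$, the stopped process has $|Y_t-y|\le\varepsilon^{1/4}$ up to time $T$. Hence, for small $\varepsilon$,
$$p(\varepsilon,r)\le p'(\varepsilon^{1/3},r/2)+C\varepsilon^\gamma,\qquad p'(\varepsilon,r)\le p(\varepsilon^{1/3},r/2)+C\varepsilon^\gamma .$$
If one of $p,p'$ is locally uniformly $O(\varepsilon^N)$ for all $r$ and $N$, then the other is $O(\varepsilon^\gamma)$ for all $r$. Applying this to $M$ successive displacements of size $r/M$, by the strong Markov property, improves the bound to $O(\varepsilon^{M\gamma})$. ∎

*Proof of Theorem 8.* By Corollary 5, we may take $A$ equal to the diagonal model. For small $\varepsilon$, the set $O=\{\lambda_k<\varepsilon\}\subset\mathbb R^m$ is either empty, in which case there is nothing to prove, or contained in an arbitrarily small neighborhood of $0$.

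Assume the condition on the $h_{ik}$, and let $B$ be a small ball. Choose $\chi\in C_c^\infty(2B)$ with $0\le\chi\le1$ and $\chi=1$ on $B$, independent of $x$ near $x=0$. On $Z=O\times\mathbb R^{n-m}$ we have $|\nabla_D\chi|^2\le C\sum_i\lambda_i$. Since $O\Subset\{\lambda_k<2\varepsilon\}$, integration over the slices $y=\text{const}$ shows that
$$\psi=c\Big(\sum_ih_{ik}(2\varepsilon)\Big)^{-1/2}\chi$$
satisfies (2.1). This gives (4).

Conversely, let $L$ be hypoelliptic, and put $h=h_{ik}(\varepsilon)$. Let $0\le\phi\in H_0^1(O)$ be an extremal for $h$. Extended by zero, it satisfies $-\Delta\phi\le h^{-1}\lambda_i\phi$. So $\phi(x)e^{y_i/\sqrt h}$ is a subsolution that vanishes off $Z$. By Proposition 13(b), $1\le C_N\varepsilon^Ne^{C/\sqrt h}$ for every $N$, with $C$ independent of $N$. Hence $h(\ln\varepsilon)^2\to0$. ∎

### 7.2. Bounded solutions without hypoellipticity

We now prove Theorem 9. On functions $e^{i\eta y}v(x)$, the operator $-P$ acts as the magnetic Schrödinger operator
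$$H_\eta=-(\nabla+i\eta\alpha)^2+\eta^2q^2,\qquad\eta\in\mathbb Z .$$
Impose Dirichlet conditions on the unit disc $\mathbb D$. Let $\mathcal Q$ be the quadratic form of $H_\eta$, and let $\lambda(\eta)$ be its least eigenvalue. We will use small holes carrying magnetic flux to make $\lambda(\eta)$ large for most $\eta$ but not for all. Christ and Fu [CF] used this Aharonov–Bohm mechanism to study compactness in the $\bar\partial$-Neumann problem.

**The coefficients.** Let $\nu$ run through the large powers of $2$, and put
$$b=2^{\nu^4},\qquad G=b^2,\qquad K=\nu^4G,\qquad s=\frac1{\nu K},\qquad\rho=2^{-K/\nu^2}.$$
Thus $b^G=2^K$, and each value of $K$ exceeds the square of the preceding one.

Let $S_\nu$ be the square of side $1/K$ centered at $(4/K,0)$. Divide it into $\nu^2$ *cells* of side $s$. Divide each cell into $G$ *subcells* of side $s/b$, numbered $l=1,\dots,G$. Each subcell with $l>G/\nu$ contains a *hole*, namely the disc of radius $\rho$ about its center $z$.

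Let $0\le\chi_\nu\le1$ be a standard cutoff that equals $1$ on $S_\nu$ and is supported within distance $s$ of it. Let $\vartheta$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. With $q_0=e^{-|x|^{-1/2}}$, define
$$\alpha=\sum_\nu\chi_\nu\sum_{\text{holes in }S_\nu}b^{-l}\,\vartheta\Big(\frac{|x-z|}\rho\Big)\nabla\arg(x-z),\qquad q=q_0+\sum_\nu\chi_\nu\,(2^{-K}-q_0).$$
The $\nu$th term of $\alpha$ has $C^m$ norm at most $C_m\nu^2G\,2^{-K/\nu}\rho^{-m-1}$, which is $O(K^{-N})$ for all $N$. The terms of $q-q_0$ have the same decay. So $\alpha$ and $q$ are smooth and vanish to infinite order at $0$. Also, $q\ge e^{-C/|x|}$ in $\mathbb D$.

**Lemma 21.** (a) *$\lambda(2^K)\le CK^2$ for each $\nu$.*

(b) *$\#\{\eta\in\mathbb Z:\lambda(\eta)\le\tau^2\}\le e^{o(\tau)}$ as $\tau\to\infty$.*

*Proof.* (a) For $\eta=b^G$, all the numbers $\eta b^{-l}$ are integers. So on $S_\nu$ minus the holes, $\eta\alpha=\nabla\Theta$ with $e^{i\Theta}$ single valued, and $\eta q=1$.

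Let $\phi$ be a bump function adapted to $S_\nu$. Let $h$ vanish on each hole, increase logarithmically to $1$ at radius $s/(4b)$, and equal $1$ elsewhere. Then
$$\int|\nabla h|^2\le\frac{C\nu^2G}{K/\nu^2}=C .$$
So $v=e^{-i\Theta}\phi h$ satisfies $\mathcal Q(v)\le C$ and $\|v\|_2^2\ge cK^{-2}$.

(b) Recall the diamagnetic inequality $|\nabla|v||\le|(\nabla+i\eta\alpha)v|$. With Poincaré's inequality it gives, for a square $Q$ of side $d$ and a subset $E$,
$$\int_Q|v|^2\le C\frac{|Q|}{|E|}\Big(d^2\int_Q|(\nabla+i\eta\alpha)v|^2+\int_E|v|^2\Big).\tag{7.1}$$
It suffices to prove that $\lambda(\eta)\ge c\tau^2$ after discarding $e^{o(\tau)}$ integers.

First discard those with $|\eta|\le e^{\tau^{3/4}}$. The set $E=\{|\eta|q\ge\tau\}$ satisfies $\int_E|v|^2\le\tau^{-2}\mathcal Q(v)$. It contains all points with $|x|>6/\tau$, except possibly those in the support of a $\chi_\nu$ with $\sqrt\tau<K<\tau$ and $|\eta|<\tau2^K$. If there is no such $\nu$, then (7.1) on a grid of side $100/\tau$ gives $\lambda(\eta)\ge c\tau^2$.

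Otherwise $\nu$ is determined by $\tau$, and $\nu\to\infty$ with $\tau$. If $\tau\ge\sqrt\nu K$, there are only $e^{o(\tau)}$ integers with $|\eta|<\tau2^K$, and we discard them. So assume that $K<\tau<\sqrt\nu K$.

Call $l\in(G/\nu,G]$ *active* if the coefficient of $b^{l-1}$ in the base $b$ expansion of $\eta\bmod b^G$ is neither $0$ nor $b-1$. For such $l$ we have $\operatorname{dist}(\eta b^{-l},\mathbb Z)\ge1/b$. The number of integers $|\eta|<\tau2^K$ with fewer than $G/\nu$ active indices is at most
$$C\tau\,4^Gb^{2G/\nu}=C\tau\,2^{2K/\nu^4+2K/\nu}=e^{o(\tau)}.$$
Discard these as well.

In an active subcell, consider a circle about the center with radius $\varrho\in(\frac s{4b},\frac s{2b})$. The circulation of $\eta\alpha$ around it is $2\pi\eta b^{-l}$. As in Laptev and Weidl [LW], Fourier series on the circle give
$$\int|v|^2\le b^2\varrho^2\int|(\nabla+i\eta\alpha)v|^2\le s^2\int|(\nabla+i\eta\alpha)v|^2 .$$
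These circles fill a fraction at least $c/\nu$ of each cell. By (7.1) on the cells,
$$\int_{S_\nu}|v|^2\le C\nu s^2\mathcal Q(v)\le C\tau^{-2}\mathcal Q(v).$$
The complement of $E\cup S_\nu$ lies in the union of a disc of radius $6/\tau$ and a square frame of width $s\le1/\tau$. So $E\cup S_\nu$ fills at least half of every square of side $100/\tau$. One more application of (7.1) gives $\lambda(\eta)\ge c\tau^2$. ∎

**$P$ is not hypoelliptic.** We use the eigenfunction argument of Morimoto, as in the last section of [KRSS]. Let $\eta=2^K$, and let $\phi_\eta$ be a normalized ground state of $H_\eta$. Then
$$u=e^{t\sqrt{\lambda(\eta)}}e^{i\eta y}\phi_\eta(x)$$
solves $Pu=0$. Since $\eta^2\int q^2|\phi_\eta|^2\le CK^2$, we have $\|\phi_\eta\|_{L^2(\frac12\mathbb D)}\to1$. If $P$ were hypoelliptic, the closed graph theorem would bound $\partial_y^Nu$ in $L^2(\frac12\mathbb D\times(-1,1)^2)$ by the norm of $u$ in $L^2(\mathbb D\times(-2,2)^2)$. By Lemma 21(a), this would give
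$$\eta^N\le C_Ne^{2\sqrt{\lambda(\eta)}}\le C_N\eta^C$$
for every $N$, which is false.

**Weak solutions are locally bounded.** The operator is elliptic for $x\ne0$, and it is invariant under translations in $y$ and $t$. So it suffices to consider a real weak solution $u$ near the origin.

Let $\mathcal E$ now denote the energy form of $P$ on $\mathbb D\times(\mathbb R/2\pi\mathbb Z)\times\mathbb R$, and let $W_0$ be the closure of the test functions. The diamagnetic inequality gives $\lambda(\eta)\ge c>0$, so $\|v\|_2^2\le C\mathcal E(v,v)$.

For a cutoff $\chi$ equal to $1$ near the origin, $f=-P(\chi u)$ is in $L^2$. It is smooth for $x\neq0$ and vanishes near the origin. So for some $\delta>0$ we can write $f=f_1+f_2+f_3$, where $f_1$ is bounded, $f_2=0$ for $|t|<\delta$, and $f_3=0$ for $|y|<\delta$. Then $\chi u=u_1+u_2+u_3$ with $u_j=(-P)^{-1}f_j\in W_0$.

*The function $u_1$* is bounded, by comparison with $\|f_1\|_\infty(1-|x|^2/4)$.

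*The function $u_2$* has Fourier coefficients in $y$ given by
$$u_{2,\eta}(t)=\tfrac12\int H_\eta^{-1/2}e^{-|t-t'|\sqrt{H_\eta}}f_{2,\eta}(t')\,dt' .$$
By Kato's inequality, $|H_\eta^{-1}g|\le(-\Delta)^{-1}|g|$, so $H_\eta^{-1}:L^2(\mathbb D)\to L^\infty(\mathbb D)$ is bounded uniformly in $\eta$. For $|t|<\delta/2$, the spectral theorem therefore gives
$$|u_2|\le C\|f_2\|_2\sum_\eta e^{-\delta\sqrt{\lambda(\eta)}/4}.$$
The sum is finite by Lemma 21(b).

*The function $u_3$* is handled by the De Giorgi iteration of [KRSS], with cutoffs in $y$ only. Put $a=|\alpha|^2+q^2$. We claim that if $v\in W_0$ vanishes off a set of measure at most $\varepsilon$, and $\varepsilon$ is small, then
$$\int av^2\le C\big(\ln\tfrac1\varepsilon\big)^{-5}\mathcal E(v,v).\tag{7.2}$$
Indeed, $a\le Cd^5$ for $|x|\le2d$. For $|x|\ge d$ the ellipticity constant is at least $e^{-C/d}$, so Hölder's and Sobolev's inequalities give
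$$\int_{|x|\ge2d}v^2\le C\varepsilon^{1/2}e^{C'/d}\mathcal E(v,v).$$
Taking $d=4C'/\ln\frac1\varepsilon$ proves (7.2).

Choose radii $r_j\downarrow\delta/2$ with $r_0<\delta$ and $r_j-r_{j+1}=c(j+1)^{-2}$, and levels $h_{j+1}=h_j+(j+1)^{-2}$ with $h_0>0$. Let $g_j(y)$ be standard cutoffs, equal to $1$ for $|y|\le r_{j+1}$ and to $0$ for $|y|\ge r_j$. Put
$$w_j=g_j\,(u_3-h_j)_+,\qquad U_j=\mathcal E(w_j,w_j).$$
The function $v_j=(w_j-(j+1)^{-2})_+$ equals $(u_3-h_{j+1})_+$ for $|y|\le r_{j+1}$. It has energy at most $U_j$, and it vanishes off a set of measure $C(j+1)^4U_j$. Since $Pu_3=0$ for $|y|<\delta$, (3.2) and (7.2) give
$$U_{j+1}\le C(j+1)^4\int av_j^2\le C(j+1)^4\,U_j\Big(\ln\frac1{C(j+1)^4U_j}\Big)^{-5},$$
provided $(j+1)^4U_j$ is small. If $M$ is large and $U_j\le e^{-M-j}$, the logarithm is at least $(M+j)/2$, and so $U_{j+1}\le e^{-M-j-1}$. By dominated convergence, $U_0\le e^{-M}$ once $h_0$ is large. Hence $U_j\to0$, and $u_3\le h_0+2$ for $|y|<\delta/2$. The same argument applies to $-u_3$.

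Thus $u$ is bounded near the origin, and Theorem 9 is proved. ∎
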